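\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\tz}{\tilde{\mathbf{z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
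\DeclareMathOperator{\diag}{diag}

\title{A Short Convergence Proof for Relative T\^atonnement\\ in Fisher Markets with Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Relative t\^atonnement} moves the price of each chore against its excess demand, measured from the average over all chores. Chaudhury, Kroer, Mehta and Nan introduced it and argued, through nonsmooth analysis and stochastic approximation, that it converges to a competitive equilibrium (CE) for \emph{continuous, convex, $1$-homogeneous} disutilities. We give a short, self-contained proof. It applies the inequalities $1-1/a\le\log a\le a-1$ and one separating hyperplane to the Moreau envelope of their potential. A single descent inequality covers continuous and discrete time.

We obtain their discrete-time theorem in full, without its cap on the stepsizes. In continuous time, every trajectory approaches the set of CE, and it converges to one CE if that set is totally disconnected, as their proof takes for granted. Some such hypothesis is necessary: we construct a market with three chores in which prices spiral forever toward a circle of equilibria.
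\end{abstract}

\section{Introduction}

In a Fisher market with \emph{chores}, agents are paid to perform unpleasant tasks, and each agent must earn a fixed amount. Prices form a \emph{competitive equilibrium} (CE) when the least painful ways of earning these amounts add up to exactly the available work~\cite{BMSY17}. A classical question about any market is whether \emph{t\^atonnement}, the adjustment of prices in response to excess demand, finds such prices~\cite{AH58}.

Chaudhury, Kroer, Mehta and Nan~\cite{CKMN25} showed that for chores the obvious dynamics can diverge. They proposed \emph{relative t\^atonnement}, which first subtracts the mean from the excess demand. Their main theorem concerns its convergence for continuous, convex, $1$-homogeneous (CCH) disutilities. We prove it in the following form.

\begin{theorem*}[Informal]
For strictly increasing CCH disutilities, relative t\^atonnement approaches the set of CE and its potential converges. This holds in continuous time, and in discrete time for stepsizes that are square summable but not summable.
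\end{theorem*}

\paragraph{The existing proof.}
The argument of~\cite{CKMN25} computes the Clarke subdifferential of a nonconvex potential, proves subdifferential regularity, and transfers both to a hyperplane. It then uses a chain rule along arcs and an invariance argument for continuous time. For discrete time it builds a barrier at the boundary of the price simplex and invokes the stochastic approximation theorem of~\cite{DDKL20}. Both parts also use the premise that the equilibria are finite in number, or disconnected from one another.

\paragraph{A direct proof.}
Our proof of the theorem above needs none of these ingredients. It consists of Lemmas~\ref{lem:bounds}--\ref{lem:gap} and one paragraph for each time model. From outside it uses only the separation of a point from a compact convex set and the fundamental theorem of calculus for Lipschitz functions.

Theorem~\ref{thm:discrete} contains the discrete-time theorem of~\cite[\S4.1]{CKMN25}. The cap on the stepsizes imposed there is needed only to keep prices nonnegative, which we check separately. For completeness we also rederive the $\mathcal O(1/\varepsilon^2)$ rate for CES disutilities (Theorem~\ref{thm:ces}).

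\paragraph{Point-wise convergence.}
The continuous-time theorem of~\cite[\S3.2]{CKMN25} asserts convergence to a single CE. We prove this under the premise used there, namely that the set of CE is totally disconnected (Corollary~\ref{cor:point}). The premise holds in linear markets, but it does not follow from the stated assumptions. Without it the assertion is false.

\begin{theorem*}[Informal]
In some CCH market with four agents and three chores, a continuous-time trajectory has a whole circle of limit points.
\end{theorem*}

Thus, for general CCH markets, convergence must be understood as convergence to the set of CE. This is the only respect in which our main statement falls short of the wording of~\cite{CKMN25}.

\subsection{Technical Highlights}

Let $F$ be the potential of~\cite{CKMN25}. It has kinks, so even a short step may increase it. We follow instead its Moreau envelope $V$ and the gap $\Gamma=F-V\ge0$.

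The two elementary bounds on the logarithm do one job each. The lower bound shows that a step of size $\eta$ decreases $V$ by a multiple of $\eta\Gamma$, up to an error $\mathcal O(\eta^2)$. The upper bound, with a separating hyperplane, shows that $\Gamma$ vanishes only at equilibria. Since $V$ is bounded below and $\Gamma$ is Lipschitz, $\Gamma$ must tend to zero. All estimates hold on the whole hyperplane of prices with the right sum, so the boundary of the simplex plays no role.

\subsection{Related Work}

\textbf{Dynamics for chores.}
The potential comes from~\cite{CKMN24} for linear disutilities and from~\cite{CKMN25,TZ25} for CCH disutilities. The price threshold in Section~\ref{sec:nonneg} is adapted from~\cite{CKMN25}. A multiplicative t\^atonnement is analyzed in~\cite{CKMN26}, again through a general convergence theorem that requires the critical values of the potential to have empty interior.

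\medskip\noindent\textbf{Weakly convex optimization.}
The lower bound in Lemma~\ref{lem:bounds} says that $F$ is weakly convex. Subgradient methods for such functions go back to Nurminskii~\cite{Nur73}. Using the Moreau envelope as a Lyapunov function is the idea of Davis and Drusvyatskiy~\cite{DD19}, and Lemma~\ref{lem:descent} is their computation. Li, Zhao, Zhu and So~\cite{LZZS23} use it to show that all limit points are stationary. Our last step is a form of Barbalat's lemma. We prove what we need of all this. What we add is the observation that chores markets fit this scheme, and a direct passage from zero gap to a market-clearing allocation that avoids subdifferentials.

\medskip\noindent\textbf{Non-convergence.}
Spiraling gradient flows are classical~\cite{PdM82}, and ours is a variant of the example in~\cite{AMA05}. We embed it in a market, in the spirit of the Sonnenschein--Mantel--Debreu theorems (see~\cite{Man76} for homothetic exchange economies). The recent CLS-hardness proofs~\cite{KMN26,LMT26} encode polynomials approximately in the chores potential, for a different purpose.

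\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean norm, $\one$ for the all-ones vector and $\bfe_j$ for the $j$-th unit vector.

\subsection{Fisher Market with Chores}

There are $n$ agents and $m$ divisible chores, with one unit of each. Agent $i$ must earn $B_i>0$ and has a disutility function $d_i:\RR^m_+\to\RR$. We make the same assumption as~\cite{CKMN25} throughout.

\begin{assumption}\label{ass}
Each $d_i$ is continuous, convex, $1$-homogeneous, and strictly increasing in every coordinate.
\end{assumption}

Put $B=\sum_iB_i$, $H_B=\{\bfp\in\RR^m:\inp{\bfp}{\one}=B\}$ and $\Delta_B=H_B\cap\RR^m_+$. The \emph{demand} of agent $i$ is
\[
X_i(\bfp)=\argmin\{d_i(\bfx):\bfx\ge\zero,\ \inp{\bfp}{\bfx}\ge B_i\}.
\]
This makes sense for all $\bfp\in H_B$, even if some prices are negative. By strict monotonicity,
\begin{equation}\label{eq:unpaid}
p_j\le0\quad\Longrightarrow\quad x_j=0\ \text{ for all }\bfx\in X_i(\bfp).
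\end{equation}
A vector $\bfp\ge\zero$ is a \emph{CE} if $\one\in\sum_iX_i(\bfp)$. We write $\CE$ for the set of CE. A demanded bundle earns exactly $B_i$, since otherwise it could be scaled down, so $\CE\subseteq\Delta_B$.

\medskip\noindent\emph{Gauge dual.}
The set $K_i=\{\bfx\ge\zero:d_i(\bfx)\le1\}$ is convex and compact, because $d_i$ is continuous, homogeneous, and positive away from $\zero$. Let
\[
h_i(\bfp)=\max_{\bfx\in K_i}\inp{\bfp}{\bfx},\qquad
R_i=\max_{\bfx\in K_i}\norm{\bfx},\qquad
\delta_i=1/d_i(\one).
\]
The function $h_i$ is convex and $R_i$-Lipschitz. Since $\delta_i\one\in K_i$, we have $h_i\ge\delta_iB>0$ on $H_B$.

Let $\bfp\in H_B$. By homogeneity, $\inp{\bfp}{\bfx}\le h_i(\bfp)d_i(\bfx)$ for all $\bfx\ge\zero$, with equality along some ray. So the least disutility of earning $B_i$ is $B_i/h_i(\bfp)$, and
\begin{equation}\label{eq:demand}
X_i(\bfp)=\{\bfx\in A_i(\bfp):\inp{\bfp}{\bfx}=B_i\},\qquad\text{where } A_i(\bfp)=\frac{B_i}{h_i(\bfp)}K_i .
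\end{equation}
No bundle in $A_i(\bfp)$ earns more than $B_i$ at prices $\bfp$.

\subsection{T\^atonnement}

The \emph{relative excess demand} is the excess demand minus its mean. Equivalently, it is the orthogonal projection of the total demand onto $\one^\perp$:
\[
\tilde Z(\bfp)=\Big\{\bfx-\tfrac1m\inp{\bfx}{\one}\one\ :\ \bfx\in\textstyle\sum_iX_i(\bfp)\Big\}.
\]
A \emph{trajectory} of relative t\^atonnement is a locally absolutely continuous curve with $\bfp(0)\in H_B$ and
\begin{equation}\label{eq:cont}
\dot\bfp(t)\in-\tilde Z(\bfp(t))\qquad\text{for almost all }t\ge0 .
\end{equation}
The \emph{discrete-time} dynamics starts at $\bfp^0\in H_B$ and, for stepsizes $\eta_k\ge0$, sets
\begin{equation}\label{eq:disc}
\bfp^{k+1}=\bfp^k-\eta_k\tz^k,\qquad\tz^k\in\tilde Z(\bfp^k).
\end{equation}
Ties are broken arbitrarily. Both processes stay in $H_B$.

\section{Convergence of Relative T\^atonnement}

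\subsection{The Potential and its Envelope}

Up to an additive constant, the potential of~\cite{CKMN25} is
\[
F(\bfp)=\sum_iB_i\log h_i(\bfp),\qquad\bfp\in H_B .
\]
It is bounded below. Its sublevel sets are bounded, because $h_i(\bfp)\ge p_j/d_i(\bfe_j)$ for all $j$ and the prices have a fixed sum. We use the constants
\[
\kappa_i=\frac{R_i}{\delta_iB},\qquad G=\sum_iB_i\kappa_i,\qquad\lambda=\sum_iB_i\kappa_i^2 .
\]
Since $h_i$ is $R_i$-Lipschitz and at least $\delta_iB$, the function $F$ is $G$-Lipschitz. By~\eqref{eq:demand}, a bundle demanded by agent $i$ has norm at most $B_i\kappa_i$, so every relative excess demand satisfies $\norm{\tz}\le G$.

\begin{lemma}\label{lem:bounds}
For all $\bfp,\bfq\in H_B$ and $\tz\in\tilde Z(\bfp)$,
\[
\inp{\tz}{\bfq-\bfp}-\lambda\norm{\bfq-\bfp}^2\ \le\ F(\bfq)-F(\bfp)\ \le\ \sum_iB_i\frac{h_i(\bfq)}{h_i(\bfp)}-B .
\]
\end{lemma}

\begin{proof}
Put $a_i=h_i(\bfq)/h_i(\bfp)$, so that $F(\bfq)-F(\bfp)=\sum_iB_i\log a_i$. The upper bound follows from $\log a_i\le a_i-1$. For the lower bound,
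\[
\log a_i\ge1-\frac1{a_i}=a_i-1-\frac{(h_i(\bfq)-h_i(\bfp))^2}{h_i(\bfp)h_i(\bfq)}\ge a_i-1-\kappa_i^2\norm{\bfq-\bfp}^2 .
\]
Let $\bfx_i\in X_i(\bfp)$ be the bundles that give $\tz$. By~\eqref{eq:demand}, $\inp{\bfq}{\bfx_i}\le B_ia_i$ and $\inp{\bfp}{\bfx_i}=B_i$, so $B_i(a_i-1)\ge\inp{\bfx_i}{\bfq-\bfp}$. Now sum over $i$, noting that $\inp{\sum_i\bfx_i}{\bfq-\bfp}=\inp{\tz}{\bfq-\bfp}$ because $\bfq-\bfp\perp\one$.
\end{proof}

Define the \emph{envelope} and the \emph{gap} on $H_B$ by
\[
V(\bfp)=\min_{\bfq\in H_B}\big\{F(\bfq)+\lambda\norm{\bfq-\bfp}^2\big\},\qquad\Gamma(\bfp)=F(\bfp)-V(\bfp)\ge0 .
\]
The minimum exists and $V$ is bounded below, since $F$ is continuous and bounded below. As the minimum over $\bfu\perp\one$ of the $G$-Lipschitz functions $F(\bfp+\bfu)+\lambda\norm{\bfu}^2$, the envelope is $G$-Lipschitz. Hence $\Gamma$ is $2G$-Lipschitz.

\begin{lemma}[Descent]\label{lem:descent}
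For all $\bfp\in H_B$, $\tz\in\tilde Z(\bfp)$ and $\eta\ge0$,
\[
V(\bfp-\eta\tz)\le V(\bfp)-2\lambda\eta\,\Gamma(\bfp)+\lambda G^2\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $\bfq$ attain $V(\bfp)$. The lower bound in Lemma~\ref{lem:bounds} reads $\inp{\tz}{\bfq-\bfp}\le-\Gamma(\bfp)$. The lemma follows, since
\[
V(\bfp-\eta\tz)\le F(\bfq)+\lambda\norm{\bfq-\bfp+\eta\tz}^2
=V(\bfp)+2\lambda\eta\inp{\tz}{\bfq-\bfp}+\lambda\eta^2\norm{\tz}^2 .\qedhere
\]
\end{proof}

\begin{lemma}[Zero gap]\label{lem:gap}
If $\bfp\in H_B$ and $\Gamma(\bfp)=0$, then $\bfp$ is a CE with positive prices.
\end{lemma}

\begin{proof}
The set $A=\sum_iA_i(\bfp)$ is compact and convex and contains $\zero$. Its support function is $S(\bfq)=\sum_iB_ih_i(\bfq)/h_i(\bfp)$, and $S(\bfp)=B$.

Suppose $\one\notin A$. By separation, $\inp{\bfq}{\one}>S(\bfq)\ge0$ for some $\bfq$. After scaling, $\bfq\in H_B$ and $S(\bfq)<B$. For $t\in(0,1)$, the upper bound in Lemma~\ref{lem:bounds} and the convexity of $S$ give $F(\bfp+t(\bfq-\bfp))\le F(\bfp)-t(B-S(\bfq))$. Therefore
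\[
\Gamma(\bfp)\ge t\,(B-S(\bfq))-\lambda t^2\norm{\bfq-\bfp}^2 ,
\]
which is positive for small $t$, a contradiction.

So $\one=\sum_i\bfx_i$ with $\bfx_i\in A_i(\bfp)$. Each $\bfx_i$ earns at most $B_i$, and together they earn $\inp{\bfp}{\one}=B$. Hence each earns exactly $B_i$, and $\bfx_i\in X_i(\bfp)$ by~\eqref{eq:demand}. Every chore is demanded, so every price is positive by~\eqref{eq:unpaid}.
\end{proof}

\subsection{Continuous-Time Convergence}

\begin{theorem}\label{thm:cont}
Every trajectory of~\eqref{eq:cont} is bounded, all its limit points are CE, and $F(\bfp(t))$ converges. In particular, $\dist(\bfp(t),\CE)\to0$.
\end{theorem}

\begin{proof}
Since $\norm{\dot\bfp}\le G$, the functions $v(t)=V(\bfp(t))$ and $\gamma(t)=\Gamma(\bfp(t))$ are Lipschitz, and $|\dot\gamma|\le2G^2$. For almost every $t$ we have $\bfp(t+\eta)=\bfp(t)-\eta\tz+o(\eta)$ with $\tz\in\tilde Z(\bfp(t))$. As $V$ is Lipschitz, Lemma~\ref{lem:descent} gives $\dot v\le-2\lambda\gamma$ almost everywhere. Since $v$ is bounded below, it converges and $\int_0^\infty\gamma<\infty$. Then $|\frac{d}{dt}\gamma^2|\le4G^2\gamma$ is integrable, so $\gamma$ has a limit, which must be $0$. Thus $F(\bfp(t))=v(t)+\gamma(t)$ converges, and so the trajectory is bounded. Every limit point has zero gap and is a CE by Lemma~\ref{lem:gap}.
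\end{proof}

\section{Discrete-Time Relative T\^atonnement}

\subsection{General CCH Disutilities}

\begin{theorem}\label{thm:discrete}
Suppose $\sum_k\eta_k=\infty$ and $\sum_k\eta_k^2<\infty$. Then the iterates of~\eqref{eq:disc} are bounded, all their limit points are CE, and $F(\bfp^k)$ converges. In particular, $\dist(\bfp^k,\CE)\to0$.
\end{theorem}

\begin{proof}
Put $\gamma_k=\Gamma(\bfp^k)$. By Lemma~\ref{lem:descent}, the quantity $V(\bfp^k)+\lambda G^2\sum_{l\ge k}\eta_l^2$ drops by at least $2\lambda\eta_k\gamma_k$ at step $k$. It is bounded below, so $V(\bfp^k)$ converges and $\sum_k\eta_k\gamma_k<\infty$. Since $|\gamma_{k+1}-\gamma_k|\le2G^2\eta_k$, the differences
\[
|\gamma_{k+1}^2-\gamma_k^2|\le4G^2\eta_k\gamma_k+4G^4\eta_k^2
\]
are summable. So $\gamma_k$ has a limit, which must be $0$ because $\sum_k\eta_k=\infty$. Thus $F(\bfp^k)=V(\bfp^k)+\gamma_k$ converges, and so the iterates are bounded. Every limit point has zero gap and is a CE by Lemma~\ref{lem:gap}.
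\end{proof}

In~\cite{CKMN25} the conclusion is phrased as stationarity of the limit points. This is immediate too: $\Gamma(\bfp)=0$ means that $F(\bfq)\ge F(\bfp)-\lambda\norm{\bfq-\bfp}^2$ for all $\bfq\in H_B$, so $\zero$ is a Clarke subgradient of $F$ at $\bfp$. The proof of the main theorem is complete.

\subsection{Nonnegativity of Prices}\label{sec:nonneg}

The proofs above do not need prices to remain in $\Delta_B$. We now check that they do under the hypotheses of~\cite{CKMN25}. In continuous time, \eqref{eq:unpaid} gives $\dot p_j\ge0$ at almost all times when $p_j\le0$. So a trajectory that starts in $\Delta_B$ stays there.

For discrete time, call $\ell>0$ a \emph{threshold} if $x_j\le\frac1{2nm}$ whenever $\bfp\in\Delta_B$, $p_j\le\ell$ and $\bfx\in X_i(\bfp)$ for some $i$. A threshold exists. Indeed, by~\eqref{eq:demand} the pairs $(\bfp,\bfx)$ with $\bfp\in\Delta_B$, $\bfx\in X_i(\bfp)$ and $x_j\ge\frac1{2nm}$ form a compact set, on which $p_j>0$ by~\eqref{eq:unpaid}.

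\begin{lemma}\label{lem:barrier}
Let $\ell$ be a threshold. If $\bfp^k\in\Delta_B$ and $\eta_k\le\ell^2/(2B)$, then $p^{k+1}_j\ge\min\{p^k_j+\frac{\eta_k}{2m},\frac\ell2\}$ for all $j$. In particular, $\bfp^{k+1}\in\Delta_B$.
\end{lemma}

\begin{proof}
The total demand $\bfx$ earns $B$ and no price exceeds $B$, so $\inp{\bfx}{\one}\ge1$ and $\tilde z^k_j\le x_j-\frac1m$. If $p^k_j\le\ell$, then $x_j\le\frac1{2m}$, so $\tilde z^k_j\le-\frac1{2m}$. Otherwise $\tilde z^k_j\le x_j\le B/\ell$, so $p^{k+1}_j\ge\ell-\ell/2$.
\end{proof}

\begin{remark}\label{rem:ell}
The cap in~\cite{CKMN25} is $\ell_0^2/(2B)$ with $\ell_0=\frac B{3m}\min_i\nu_i$. Here $\nu_i$ is the least ratio $g_j/g_{j'}$ over subgradients $\bfg$ of $d_i$ at bundles with $x_j\ge\frac1{2nm}$ and $x_{j'}\le2mB_i/B$. Whenever $\ell_0$ is positive, it is a threshold. To see this, let $\bfp\in\Delta_B$ and $\bfx\in X_i(\bfp)$ with $x_j>\frac1{2nm}$, and let $j'$ have the highest price. Then $p_{j'}\ge B/m$ and $x_{j'}\le mB_i/B$. The vector $\bfp/h_i(\bfp)$ is a subgradient at $\bfx$, because $\inp{\bfp}{\bfy}\le h_i(\bfp)d_i(\bfy)$ with equality at $\bfy=\bfx$. Hence $p_j\ge\nu_ip_{j'}>\ell_0$.
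\end{remark}

\subsection{Convergence Rate for CES Disutilities}

Let $d_i(\bfx)=(\sum_jd_{ij}x_j^\rho)^{1/\rho}$ with $d_{ij}>0$ and $\rho\in(1,\infty)$, and put $\sigma=\rho/(\rho-1)$. By H\"older's inequality, for $\bfp\in\Delta_B$ the gauge dual and the unique demand are
\begin{equation}\label{eq:ces}
h_i(\bfp)^\sigma=\sum_jd_{ij}^{1-\sigma}p_j^\sigma,\qquad x_{ij}=B_i\,d_{ij}^{1-\sigma}p_j^{\sigma-1}/h_i(\bfp)^\sigma .
\end{equation}
Thus $p_j/p_{j'}=(d_{ij}/d_{ij'})(x_{ij}/x_{ij'})^{\rho-1}$ when $p_{j'}>0$. Choosing $j'$ as in Remark~\ref{rem:ell} gives the threshold
\[
\ell=\frac Bm\min_{i,j,j'}\frac{d_{ij}}{d_{ij'}}\Big(\frac B{2nm^2B_i}\Big)^{\rho-1}.
\]

\begin{theorem}\label{thm:ces}
Run~\eqref{eq:disc} from $\bfp^0\in\Delta_B$ with the constant stepsize $\eta=\ell^2/(4\sigma B)$, and let $D=\sum_iB_i\log(R_i/\delta_i)$. For every $\varepsilon>0$, there is an index $k\le\lceil m\ell/\eta\rceil+\lceil2D/(\eta\varepsilon^2)\rceil$ at which the excess demand $\bfz^k$ satisfies $\norm{\bfz^k}_\infty\le2\varepsilon$.
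\end{theorem}

\begin{proof}
By Lemma~\ref{lem:barrier}, the iterates lie in the convex set $P=\{\bfp\in\Delta_B:\bfp\ge\frac\ell2\one\}$ from step $\lceil m\ell/\eta\rceil$ on. Extend $F$ to positive prices by the same formula. By~\eqref{eq:ces}, $\nabla F$ is the total demand $\bfx=\sum_i\bfx_i$. Since $x_j\le B/p_j$, on $P$ we have
\[
\nabla^2F=(\sigma-1)\diag\Big(\frac{x_j}{p_j}\Big)-\sigma\sum_i\frac{\bfx_i\bfx_i^\top}{B_i}\preceq\frac{4(\sigma-1)B}{\ell^2}I\preceq\frac1\eta I .
\]
So each step within $P$ decreases $F$ by at least $\frac\eta2\norm{\tz^k}^2$. On $\Delta_B$ we have $\delta_iB\le h_i\le R_iB$, so $F$ varies by at most $D$. Hence $\norm{\tz^k}\le\varepsilon$ for some $k$ in the stated range. Finally, $\bfz^k=\tz^k+c\one$ for some $c$, and $\inp{\bfp^k}{\bfz^k}=0$ gives $|c|=|\inp{\bfp^k}{\tz^k}|/B\le\varepsilon$.
\end{proof}

\section{Point-wise Convergence}

\begin{corollary}\label{cor:point}
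In Theorems~\ref{thm:cont} and~\ref{thm:discrete}, the limit points form a connected subset of $\CE$. If $\CE$ is totally disconnected, for instance finite, then the prices converge to a single CE.
\end{corollary}

\begin{proof}
The limit set of a bounded curve is a decreasing intersection of compact connected sets, so it is connected. In discrete time, join consecutive iterates by segments. Their lengths tend to zero, so this adds no limit points.
\end{proof}

In a linear market, $\CE$ is finite. The graph of pairs $(i,j)$ with $x_{ij}>0$ fixes the ratios and the sum of the prices in each of its components, so it determines $\bfp$. In a CES market, continuous-time trajectories converge for a different reason. By~\eqref{eq:ces} they eventually follow the gradient flow of a real-analytic function within a compact subset of its domain, and such trajectories converge by \L{}ojasiewicz's theorem (see~\cite{AMA05}).

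General CCH markets behave differently, because their potential is locally an arbitrary $C^2$ function. Let $m\ge2$ and $B=m+1$, and put $U=\{\bfp\in H_B:p_j\ge1+\frac1{2m}\text{ for all }j\}$. All prices in $U$ lie in $(1,2)$. Gradients below are taken within $H_B$.

\begin{lemma}\label{lem:realize}
Let $\phi$ be a $C^2$ function on $H_B$. For all small $\epsilon>0$, there is a market with $m+1$ agents that satisfies Assumption~\ref{ass}, in which $F(\bfp)=\epsilon\phi(\bfp)$ and $\epsilon\nabla\phi(\bfp)\in\tilde Z(\bfp)$ for all $\bfp\in U$.
\end{lemma}

\begin{proof}
Every agent must earn $1$. For $i=1,\dots,m$, let $d_i(\bfx)=x_i+2\sum_{j\ne i}x_j$. At $\bfp\in U$, agent $i$ has $h_i(\bfp)=p_i$ and demands $\bfe_i/p_i$.

For small $\epsilon$, the function $\psi(\bfp)=\epsilon\phi(\bfp)-\sum_j\log p_j$ is convex on $U$. Give the last agent the disutility
\[
d_0(\bfx)=\max_{\bfq\in U}e^{-\psi(\bfq)}\inp{\bfq}{\bfx}.
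\]
It satisfies Assumption~\ref{ass}, since $U$ is a compact set of positive vectors. For $\bfp\in U$, put
\[
\bfy=\epsilon\nabla\phi(\bfp)-\sum_j\frac{\bfe_j}{p_j}+c\one,\qquad c=1-\frac{\epsilon\inp{\bfp}{\nabla\phi(\bfp)}}{m+1}.
\]
Then $\inp{\bfp}{\bfy}=1$. Also $y_j=1-1/p_j+\mathcal O(\epsilon)$ is positive for small $\epsilon$, uniformly on $U$. For $\bfq\in U$, convexity gives
\[
\inp{\bfq}{\bfy}=1+\inp{\nabla\psi(\bfp)}{\bfq-\bfp}\le1+\psi(\bfq)-\psi(\bfp)\le e^{\psi(\bfq)-\psi(\bfp)},
\]
so $d_0(\bfy)\le e^{-\psi(\bfp)}$. Taking $\bfq=\bfp$ in the definition of $d_0$ shows that every bundle earning at least $1$ has disutility at least $e^{-\psi(\bfp)}$. Hence $\bfy\in X_0(\bfp)$ and $h_0(\bfp)=e^{\psi(\bfp)}$. It follows that $F(\bfp)=\epsilon\phi(\bfp)$ and that $\epsilon\nabla\phi(\bfp)+c\one$ is a total demand.
\end{proof}

\begin{theorem}\label{thm:spiral}
There is a market with four agents and three chores that satisfies Assumption~\ref{ass}, and a trajectory of~\eqref{eq:cont} in $\Delta_B$ whose limit points form a circle.
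\end{theorem}

\begin{proof}
Let $m=3$. Take polar coordinates $(r,\theta)$ in the plane $H_B$, centered at $\frac43\one$ and scaled so that the disc $r\le2$ lies in $U$. Put $s=r-1$. Let $\phi=0$ for $s\le0$, and
\[
\phi=e^{-1/s}\Big(1-\frac{r^2}{r^2+s^4}\sin\big(\theta-\tfrac1s\big)\Big)\qquad\text{for }s>0 .
\]
This function is smooth, since each derivative is $\mathcal O(s^{-N}e^{-1/s})$ for some $N$ as $s\downarrow0$. Apply Lemma~\ref{lem:realize}. Up to a constant rescaling of time, any solution of $\dot s=-\partial_r\phi$, $\dot\theta=-r^{-2}\partial_\theta\phi$ in the disc is a trajectory of~\eqref{eq:cont}.

On the spiral $\theta=1/s$, these equations read
\[
\dot s=-s^2w(s),\qquad\dot\theta=w(s),\qquad\text{where }w(s)=\frac{e^{-1/s}}{(1+s)^2+s^4}.
\]
Let $s(t)$ solve the first equation with $s(0)=1$. It stays positive and decreases to $0$. Then $\theta(t)=1/s(t)$ solves the second equation and tends to infinity. So the limit points are exactly the points of the circle $r=1$.
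\end{proof}

\begin{remark}
Whitney~\cite{Whi35} constructed a $C^2$ function on $\RR^3$ that is not constant on an arc of critical points. After rescaling it, Lemma~\ref{lem:realize} gives a market with four chores in which $F(\CE)$ contains an interval. The theorem of~\cite{DDKL20} used in~\cite{CKMN25} requires the non-critical values to be dense, so it does not apply to this market. Theorem~\ref{thm:discrete} does.
\end{remark}

\end{document}
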